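\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\dTV}{d_{\rm TV}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Super-Brownian motion forgets its initial state\\ if and only if Grey's condition holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evans and Perkins showed that the laws of quadratic super-Brownian motion at positive times are all equivalent, whatever the non-zero initial measure. The same is true for every branching mechanism that satisfies Grey's condition.

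We prove that Grey's condition is also necessary, both for this equivalence and for the strong Feller property. This holds in every dimension and for every finite-mean branching mechanism. When the condition fails, a single observation of the process almost surely determines its age and the convex hull of a compactly supported initial state. It also determines the initial mass on the faces of that hull. The proof uses unbounded travelling waves of large speed.

The convex hull marks the limit of what is remembered in general. For some branching mechanisms the whole initial state can be recovered. For others, a change in the interior of the hull can never be detected with certainty.

\medskip
\noindent{\it MSC:} Primary 60J68, 60G30; secondary 60J80, 35K58.

\noindent{\it Keywords:} super-Brownian motion, absolute continuity, Grey's condition, strong Feller property, travelling waves, skeletal decomposition.
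\end{abstract}

\section{Introduction}

Let $X=(X_t,t\geq0)$ be a super-Brownian motion in $\R^d$, $d\geq1$, with finite mean. This is a Markov process with values in the space $\M$ of finite measures on $\R^d$, equipped with the weak topology. We write $\mathbb{P}_\mu$ for its law when $X_0=\mu$, and $Q_t(\mu)$ for the law of $X_t$ under $\mathbb{P}_\mu$. For bounded Borel $f\geq0$,
\begin{equation}\label{laplace}
\mathbb{E}_\mu\big[\e^{-X_t(f)}\big]=\e^{-\mu(V_tf)},
\end{equation}
where $\mu(f)=\int f\,\dd\mu$ and $V_tf$ is the unique non-negative solution, bounded on finite time intervals, of
\begin{equation}\label{mild}
V_tf+\int_0^tP_{t-s}[\psi(V_sf)]\,\dd s=P_tf .
\end{equation}
Here $P_t$ is the semigroup of a standard Brownian motion $(B,\mathbf{P}_x)$, with kernel $p_t$. The branching mechanism is
\begin{equation}\label{mechanism}
\psi(\lambda)=-\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(\e^{-\lambda r}-1+\lambda r)\,\Pi(\dd r),\qquad\lambda\geq0,
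\end{equation}
where $\alpha\in\R$, $\beta\geq0$ and $\int(r\wedge r^2)\Pi(\dd r)<\infty$.

We use the following standard facts; see Chapter 2 of \cite{Libook}. The branching property says that $Q_t(\mu+\nu)=Q_t(\mu)*Q_t(\nu)$. The mean of $X_t$ is $\e^{\alpha t}\mu P_t$, and we identify the measure $\mu P_t$ with its density. By monotone convergence, $V_t$ and \eqref{laplace} extend to all Borel $f\geq0$. The operator $V_t$ is increasing and subadditive, it commutes with translations, and $V_tf\leq\e^{\alpha t}P_tf$. We write $|\mu|$ for the total variation of a finite signed measure, and $\dTV(P,P')=\sup_A|P(A)-P'(A)|$ for probability measures $P,P'$.

Three pieces of background are relevant to our results.

\medskip
\noindent{\bf Extinction.} The total mass of $X$ is a continuous-state branching process. By Grey \cite{Grey}, it can reach zero in finite time if and only if
\begin{equation}\label{grey}
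\psi(\lambda)>0\text{ for all large }\lambda\qquad\text{and}\qquad\int^\infty\frac{\dd\lambda}{\psi(\lambda)}<\infty .
\end{equation}
In that case $\mathbb{P}_\mu(X_t=0)=\exp(-|\mu|\bar u_t)$, where $\bar u_t\in(0,\infty)$ satisfies $\bar u_t'=-\psi(\bar u_t)<0$ and $\bar u_{0+}=\infty$. Condition \eqref{grey} fails for every mechanism of bounded variation, that is, whenever $\beta=0$ and $\int r\,\Pi(\dd r)<\infty$. It also fails for some mechanisms of unbounded variation, such as $\lambda\log(1+\lambda)$.

\medskip
\noindent{\bf Equivalence of transition laws.} For quadratic $\psi$, Evans and Perkins \cite{EP} proved that $Q_s(\mu)$ and $Q_t(\nu)$ are equivalent for all $s,t>0$ and all non-zero $\mu,\nu\in\M$. Thus an almost sure property of $X_t$ need only be checked for one convenient initial state. See Chapter III of \cite{Perkins} for this principle, and \cite{Hughes} for a use of it with stable branching. Li and Zhou \cite{LZ} extended the theorem to general branching mechanisms under a condition of Grey's type. Li \cite{Liergodic} obtained total variation estimates and the strong Feller property under a condition of the same kind.

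The reason for this hypothesis is that, under \eqref{grey}, only finitely many initial individuals have descendants at time $t$. Without it, the usual proofs break down. This does not by itself make the laws singular, because one observes only the sum of the families, and the sum need not reveal its terms. For instance, if $\Pi(\dd r)=\e^{-r}\dd r$ and $\beta=0$, then \eqref{grey} fails, yet the laws of the total mass issued from two positive values are never singular. As far as we know, it has remained open whether the Evans--Perkins theorem for super-Brownian motion can hold without \eqref{grey}.

\medskip
\noindent{\bf Skeletons and travelling waves.} A suitable positive solution $U$ of $\partial_tU=\frac12\Delta U-\psi(U)$ defines a {\it skeleton}. This is a branching particle system which, given the superprocess, is a Poisson sample from it with weight $U$. Its particles move as Brownian motions with drift $\nabla\log U$; see \cite{EngP,KPR}. Under \eqref{grey}, the choice $U=\bar u$ gives the lines of descent that reach a fixed time horizon \cite{DLG,FFK}. Bounded travelling wave solutions give multiplicative martingales, an idea which goes back to Neveu \cite{Neveu} and was developed for superprocesses in \cite{KLMR}.

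\medskip
Our aim is to determine exactly when the Evans--Perkins theorem holds, and to describe what replaces it otherwise. We do so with {\it unbounded} travelling waves. The associated skeleton particle has a rapidly growing drift, and the failure of \eqref{grey} is what keeps it from escaping to infinity in finite time. Such a wave is therefore transported exactly by $V_t$. As its speed increases its profile steepens, and in the limit it tests whether the initial state charges a half-space.

\section{Main results}

There are three theorems. The first characterises the mechanisms for which the transition laws are equivalent. The second identifies information that is retained for every other mechanism. The third concerns the information that may or may not be retained.

\begin{theorem}\label{iff}
Let $d\geq1$ and let $\psi$ be any mechanism of the form \eqref{mechanism}. The following are equivalent.
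\begin{description}
\item[(a)] Grey's condition \eqref{grey} holds.
\item[(b)] The laws $Q_t(\mu)$, for $t>0$ and $\mu\in\M\setminus\{0\}$, are all equivalent.
\item[(c)] For some $t>0$ and some $x\neq y$, the laws $Q_t(\delta_x)$ and $Q_t(\delta_y)$ are not mutually singular.
\end{description}
\end{theorem}

The implication (a)$\Rightarrow$(b) is essentially that of \cite{EP,LZ}, and we include a short proof for completeness. The new implication is (c)$\Rightarrow$(a).

For the next result we need some notation. For $\mu\neq0$, let $\hull(\mu)$ be the closed convex hull of $\supp\mu$. For a unit vector $\theta$, let
\[
h_\mu(\theta)=\sup\{\theta\cdot x:x\in\supp\mu\}.
\]
When \eqref{grey} fails and $c\geq c_0:=2+|\alpha|$, Lemma \ref{waves} below provides an increasing function $\Phi_c:\R\to(0,\infty)$ such that
\begin{equation}\label{wave}
\tfrac12\Phi_c''-c\,\Phi_c'=\psi(\Phi_c),\qquad\Phi_c(0)=1 .
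\end{equation}

\begin{theorem}\label{memory}
Suppose that \eqref{grey} fails, and let $t>0$.
\begin{description}
\item[(i)] Let $\mu\neq0$ have compact support. Fix a unit vector $\theta$ and, for integers $n\geq c_0$, put
\[
S_n(r,a)=\int\Phi_n(\theta\cdot x-nr-a)\,X_t(\dd x).
\]
Then, $\mathbb{P}_\mu$-almost surely,
\[
t=\inf\{r\in\mathbb{Q}:S_n(r,0)\to0\},\qquad h_\mu(\theta)=\inf\{a\in\mathbb{Q}:S_n(t,a)\to0\}.
\]
In particular, if $\nu\neq0$ also has compact support, then $Q_t(\mu)\perp Q_s(\nu)$ unless $s=t$ and $\hull(\mu)=\hull(\nu)$.

\item[(ii)] Let $\mu,\nu\in\M$ be arbitrary, with $\mu+\nu\neq0$. Suppose that for some unit vector $\theta$ the limit
\begin{equation}\label{ratio}
\lim_{a\uparrow h_{\mu+\nu}(\theta)}\frac{\mu\{x:\theta\cdot x>a\}}{(\mu+\nu)\{x:\theta\cdot x>a\}}
\end{equation}
exists and differs from $1/2$. Then $Q_t(\mu)\perp Q_t(\nu)$. In particular, $Q_t(\mu)\perp Q_t(\lambda\mu)$ for all $\mu\neq0$ and all $\lambda\in[0,\infty)\setminus\{1\}$.

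\item[(iii)] Let $\mu,\nu\neq0$ have compact support, and suppose that $Q_t(\mu)$ and $Q_t(\nu)$ are not singular. Then $\mu$ and $\nu$ have the same restriction to each supporting hyperplane of their common hull. If the hull is a polytope or a ball, they have the same restriction to its entire boundary.
\end{description}
\end{theorem}

Say that $Q_t$ is {\it strong Feller at $\mu$} if, for every bounded Borel $F$, the map $\nu\mapsto\mathbb{E}_\nu[F(X_t)]$ is continuous at $\mu$ for the total variation norm.

\begin{cor}\label{feller}
Let $t>0$. If \eqref{grey} holds, then $Q_t$ is strong Feller at every point of $\M$. If \eqref{grey} fails, it is strong Feller at no point of $\M$.
\end{cor}

All the information in Theorem \ref{memory} comes from the edge of the initial state. The interior is different, since what can be seen there depends on the small jumps.

\begin{theorem}\label{inside}
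Suppose that $\psi$ has bounded variation, and let $t>0$.
\begin{description}
\item[(i)] If $\Pi$ is finite, then $Q_t(\mu)\perp Q_t(\nu)$ for all $\mu\neq\nu$.
\item[(ii)] Suppose instead that, for some $\kappa>0$ and $r_0\in(0,1/\e)$,
\begin{equation}\label{active}
\Pi([r,2r])\geq r^{-1}(\log(1/r))^{-\kappa},\qquad0<r\leq r_0 .
\end{equation}
Then $Q_t(\mu+\nu)\ll Q_t(\mu)$ whenever $\supp\nu$ is a compact subset of the interior of $\hull(\mu)$.
\end{description}
\end{theorem}

An example for (ii) is $\Pi(\dd r)=r^{-2}(\log r)^{-2}\mathbf{1}_{\{r<1/2\}}\dd r$. For such a mechanism, suppose that $\mu_1$ and $\mu_2$ have the same hull and agree outside a compact subset of its interior. Then $Q_t(\mu_1\vee\mu_2)$ is absolutely continuous with respect to both $Q_t(\mu_1)$ and $Q_t(\mu_2)$, so these two laws are not singular. Hence a singularity criterion that is valid whenever \eqref{grey} fails has to look at the edge of the hull, as Theorem \ref{memory} does.

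\begin{rem}
Theorems \ref{iff} and \ref{memory} need no regularity of $\Pi$. Theorem \ref{inside} shows that both extreme behaviours occur in the interior, but it does not classify all mechanisms. In particular, we do not decide whether the interior is remembered when $\psi(\lambda)=\lambda\log(1+\lambda)$.
\end{rem}

The rest of the paper is arranged as follows. Section \ref{secwaves} constructs the waves and shows that $V_t$ transports them. Theorem \ref{iff} is proved in Section \ref{proof1}. Theorem \ref{memory} and Corollary \ref{feller} are proved in Section \ref{proof2}. Section \ref{proof3} proves Theorem \ref{inside} and can be read independently.

\section{Unbounded travelling waves}\label{secwaves}

In this section we assume that \eqref{grey} fails. Put $g(\lambda)=\psi(\lambda)/\lambda$ and $g(0)=-\alpha$. By convexity, $g$ is continuous and non-decreasing. The failure of \eqref{grey} forces $\beta=0$, and it is equivalent to
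\begin{equation}\label{nogrey}
\int_1^\infty\frac{\dd\lambda}{\lambda(1+g^+(\lambda))}=\infty .
\end{equation}
For the role of this integral in the analysis of heat equations with weak absorption, see \cite{NV}.

We shall use the Feynman--Kac formula in the following form. If $y$, $k$ and $f$ are bounded and $y_s+\int_0^sP_{s-u}[k_uy_u]\dd u=P_sf$ for $s\leq t$, then
\begin{equation}\label{FK}
y_t(x)=\mathbf{E}_x\Big[f(B_t)\exp\Big(-\int_0^tk_{t-s}(B_s)\,\dd s\Big)\Big].
\end{equation}

\begin{lemma}\label{waves}
For each $c\geq c_0$, equation \eqref{wave} has a positive $C^2$ solution on $\R$ with
\begin{equation}\label{slope}
2c-1\leq\frac{\Phi_c'}{\Phi_c}\leq2c+\sqrt{2g^+(\Phi_c)} .
\end{equation}
It satisfies
\begin{equation}\label{steep}
\Phi_c(z)\leq\e^{cz}\ \ (z\leq0),\qquad\Phi_c(z)\geq\e^{cz}\ \ (z\geq0),\qquad\lim_{c\to\infty}\Phi_c(z/c)=\e^{2z}\ \ (z\in\R).
\end{equation}
\end{lemma}

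\begin{proof}
We look for $\Phi_c'/\Phi_c$ as a function $y$ of $\ell=\log\Phi_c$. With $G(\ell)=g(\e^\ell)$, consider
\begin{equation}\label{ode}
y'(\ell)=\frac{2G(\ell)}{y(\ell)}+2c-y(\ell).
\end{equation}
The right-hand side is positive when $y=2c-1$, because $G\geq-\alpha$. It is negative when $y$ exceeds $2c+\sqrt{2G^+(\ell)}$, and this upper barrier is non-decreasing in $\ell$. So the solution with $y(-n)=2c$ exists on $[-n,\infty)$ and stays between the two barriers. By the Arzel\`a--Ascoli theorem, a subsequence converges as $n\to\infty$ to a solution $y$ on $\R$ with the same bounds.

Set $z(\ell)=\int_0^\ell\dd u/y(u)$. This is an increasing bijection of $\R$. Indeed, $y$ is bounded on $(-\infty,0]$, and $z(\infty)=\infty$ by \eqref{nogrey}. Define $\Phi_c(z(\ell))=\e^\ell$. Then $\Phi_c'=y\Phi_c$, and \eqref{ode} gives
\[
\Phi_c''=(yy'+y^2)\Phi_c=(2G+2cy)\Phi_c .
\]
This proves \eqref{wave} and \eqref{slope}. The two inequalities in \eqref{steep} follow from $y\geq c$. The limit follows because $cz(\ell)\to\ell/2$, locally uniformly, as $c\to\infty$.
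\end{proof}

The motion of a skeleton particle, seen from the frame of the wave, is described by
\begin{equation}\label{sde}
\widehat Z_s=z+W_s+\int_0^s\Big(\frac{\Phi_c'}{\Phi_c}(\widehat Z_u)-c\Big)\dd u,
\end{equation}
where $W$ is a one-dimensional Brownian motion. We need only this diffusion, and not the whole skeleton.

\begin{lemma}\label{spine}
The solution of \eqref{sde} does not explode, and $\widehat Z_s\geq z+W_s+cs/2$. Moreover, let $Z$ be a Brownian motion with drift $-c$ issued from $z$. Then, for every non-negative functional $H$ of paths on $[0,t]$,
\begin{equation}\label{girsanov}
E\Big[\Phi_c(Z_t)\exp\Big(-\int_0^tg(\Phi_c(Z_s))\,\dd s\Big)H(Z)\Big]=\Phi_c(z)\,E\big[H(\widehat Z)\big].
\end{equation}
\end{lemma}

\begin{proof}
The drift in \eqref{sde} is $C^1$, so there is a unique solution up to an explosion time. The drift is at least $c-1\geq c/2$, which gives the lower bound. It is at most the non-decreasing function $\bar y(z)=2c+\sqrt{2g^+(\Phi_c(z))}$. By \eqref{slope} and \eqref{nogrey},
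\[
\int_0^\infty\frac{\dd z}{\bar y(z)}\geq\int_0^\infty\frac{\Phi_c'(z)\,\dd z}{\Phi_c(z)\,\bar y(z)^2}
=\int_1^\infty\frac{\dd\lambda}{\lambda\big(2c+\sqrt{2g^+(\lambda)}\big)^2}=\infty .
\]
The process $A=\widehat Z-W$ satisfies $0\leq A_s'\leq\bar y(A_s+\max_{u\leq t}W_u)$ for $s\leq t$. Since the integral diverges, $A$ stays finite on $[0,t]$.

By It\^o's formula and \eqref{wave}, the process $\Phi_c(z)^{-1}\Phi_c(Z_s)\exp(-\int_0^sg(\Phi_c(Z_u))\dd u)$ is the stochastic exponential of $\int_0^s(\Phi_c'/\Phi_c)(Z_u)\,\dd(Z_u+cu)$. Girsanov's theorem gives \eqref{girsanov} for functionals that vanish on paths leaving $(-n,n)$. Now let $n\to\infty$ and use non-explosion.
\end{proof}

For a unit vector $\theta$ and $a\in\R$, write $\Phi_{c,\theta,a}(x)=\Phi_c(\theta\cdot x-a)$.

\begin{prop}\label{transport}
For all $c\geq c_0$, $\theta$, $a$ and $t>0$,
\begin{equation}\label{exact}
V_t\,\Phi_{c,\theta,a+ct}=\Phi_{c,\theta,a}.
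\end{equation}
\end{prop}

\begin{proof}
Put $U_s=\Phi_{c,\theta,a+c(t-s)}$ and, for $L>0$, put $v_s=V_s(U_0\wedge L)$. Under $\mathbf{P}_x$ we have $U_{t-s}(B_s)=\Phi_c(Z_s)$, where $Z_s=\theta\cdot B_s-cs-a$.

We first show that $v\leq U$. By \eqref{wave} and \eqref{mild}, the processes
\[
U_{t-s}(B_s)-\int_0^s\psi(U_{t-u}(B_u))\dd u\qquad\text{and}\qquad v_{t-s}(B_s)-\int_0^s\psi(v_{t-u}(B_u))\dd u
\]
are continuous local martingales on $[0,t]$. Let $k=(\psi(U)-\psi(v))/(U-v)$, read as $\psi'(U)$ where $U=v$. This function is continuous and at least $-\alpha$. Hence
\[
(U-v)_{t-s}(B_s)\exp\Big(-\int_0^sk_{t-u}(B_u)\dd u\Big)
\]
is a local martingale. It is bounded below, because $v$ is bounded, so it is a supermartingale. Its terminal value is non-negative, and therefore $v_t\leq U_t$. The same argument applies at every earlier time.

Since $g$ is non-decreasing, \eqref{FK} now gives
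\[
U_t(x)\geq v_t(x)\geq\mathbf{E}_x\Big[(\Phi_c(Z_t)\wedge L)\exp\Big(-\int_0^tg(\Phi_c(Z_s))\dd s\Big)\Big].
\]
By \eqref{girsanov} with $H=1$, the right-hand side tends to $U_t(x)$ as $L\to\infty$.
\end{proof}

No identity such as \eqref{exact} is possible under \eqref{grey}, since then $V_tf\leq\bar u_t$ for every $f$.

\section{The dichotomy: Proof of Theorem \ref{iff}}\label{proof1}

The implication (b)$\Rightarrow$(c) is trivial.

\medskip
\noindent{\bf (c)$\Rightarrow$(a).} Suppose that \eqref{grey} fails and that $x\neq y$. Choose $\theta$ and $a$ with $\theta\cdot x<a<\theta\cdot y$. By \eqref{laplace}, \eqref{exact} and \eqref{steep}, the mean of $\exp(-X_t(\Phi_{c,\theta,a+ct}))$ tends to $1$ under $\mathbb{P}_{\delta_x}$ and to $0$ under $\mathbb{P}_{\delta_y}$, as $c\to\infty$. These variables take values in $[0,1]$, so $\dTV(Q_t(\delta_x),Q_t(\delta_y))=1$.

\medskip
\noindent{\bf (a)$\Rightarrow$(b).} The law $Q_t(\delta_x)$ is infinitely divisible and gives mass $\e^{-\bar u_t}$ to the zero measure. It is therefore compound Poisson:
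\[
V_tf(x)=\int(1-\e^{-\eta(f)})\,N_t(x,\dd\eta),
\]
where $N_t(x,\cdot)$ is a measure of total mass $\bar u_t$ on $\M\setminus\{0\}$. We split a surviving family at its most recent common ancestor. For $k\geq2$, put
\[
b_k(s)=\beta\bar u_s^2\mathbf{1}_{\{k=2\}}+\int\frac{(\bar u_sr)^k}{k!}\e^{-\bar u_sr}\,\Pi(\dd r).
\]
After division by $\bar u_s$, these are the branching rates of the finite-horizon skeleton in \cite{DLG,FFK}. Taylor expansion of $\psi$ at $\bar u_s$ gives
\[
\psi(\lambda)=\psi'(\bar u_s)\lambda-\sum_{k\geq2}b_k(s)\big[1-(1-\lambda/\bar u_s)^k\big],\qquad0\leq\lambda\leq\bar u_s .
\]
Also $\exp(-\int_s^t\psi'(\bar u_r)\dd r)=\psi(\bar u_t)/\psi(\bar u_s)$. So, for bounded $f$ and $0<\varepsilon<t$, variation of constants in \eqref{mild} yields
\[
V_tf=\frac{\psi(\bar u_t)}{\psi(\bar u_\varepsilon)}P_{t-\varepsilon}V_\varepsilon f
+\int_\varepsilon^t\frac{\psi(\bar u_t)}{\psi(\bar u_s)}\sum_{k\geq2}b_k(s)\,P_{t-s}\big[1-(1-V_sf/\bar u_s)^k\big]\dd s .
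\]
The first term vanishes as $\varepsilon\to0$. Since $1-V_sf(y)/\bar u_s$ is the Laplace functional of $N_s(y,\cdot)/\bar u_s$, we obtain
\[
N_t(x,\cdot)=\int_0^t\frac{\psi(\bar u_t)}{\psi(\bar u_s)}\sum_{k\geq2}b_k(s)\int p_{t-s}(y-x)\Big(\frac{N_s(y,\cdot)}{\bar u_s}\Big)^{*k}\dd y\,\dd s .
\]
The heat kernel is strictly positive, so the null sets of $N_t(x,\cdot)$ do not depend on $x$. Thus, for fixed $t$, the compound Poisson laws $Q_t(\mu)$, $\mu\neq0$, have equivalent finite L\'evy measures, and hence are equivalent.

Finally, let $s<t$ and $\mu,\nu\neq0$. Then $Q_t(\mu)=\mathbb{E}_\mu[Q_s(X_{t-s})]$. The law $Q_s(X_{t-s})$ is equivalent to $Q_s(\nu)$ on the event $\{X_{t-s}\neq0\}$, which has positive probability. On the complement it is the point mass at the zero measure, which is absolutely continuous with respect to $Q_s(\nu)$. So $Q_t(\mu)$ is equivalent to $Q_s(\nu)$. \hfill$\square$

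\section{The edge of the hull: Proof of Theorem \ref{memory}}\label{proof2}

Part (i) follows from Proposition \ref{transport} alone. In parts (ii) and (iii), the wave statistics do not degenerate to $0$ or $\infty$. We show instead that they become independent of any fixed observable, while their means differ under the two laws. Define
\[
\mathcal{D}(f,F)=V_tf+V_tF-V_t(f+F).
\]
Since $V_t$ is subadditive and increasing,
\begin{equation}\label{defect}
0\leq\mathcal{D}(f,F)\leq V_tf\wedge V_tF .
\end{equation}
Write $C_b^+$ for the set of bounded continuous non-negative functions on $\R^d$.

\begin{lemma}\label{criterion}
Let $F_n\geq0$ be Borel functions such that $\mu(V_tF_n)\to p$ and $\nu(V_tF_n)\to q$, where $p\neq q$ are finite. Suppose that $(\mu+\nu)(\mathcal{D}(f,F_n))\to0$ for each $f\in C_b^+$. Then $Q_t(\mu)\perp Q_t(\nu)$.
\end{lemma}

\begin{proof}
Put $\xi_n(\eta)=\e^{-\eta(F_n)}$. By \eqref{laplace},
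\[
\mathbb{E}_\mu\big[\e^{-X_t(f)}\xi_n(X_t)\big]\longrightarrow\e^{-p}\,\mathbb{E}_\mu\big[\e^{-X_t(f)}\big],\qquad f\in C_b^+ .
\]
The functions $\eta\mapsto\e^{-\eta(f)}$ form a multiplicative class that generates the Borel sets of $\M$. Their span is therefore dense in $L^2(Q_t(\mu))$. As $0\leq\xi_n\leq1$, it follows that $\xi_n\to\e^{-p}$ weakly in $L^2(Q_t(\mu))$. Likewise $\xi_n\to\e^{-q}$ weakly in $L^2(Q_t(\nu))$.

The measure $\Lambda=Q_t(\mu)\wedge Q_t(\nu)$ has a bounded density with respect to both laws. So $\int\xi_n\,\dd\Lambda$ converges both to $\e^{-p}|\Lambda|$ and to $\e^{-q}|\Lambda|$. Hence $\Lambda=0$.
\end{proof}

\begin{lemma}\label{mixing}
Suppose that \eqref{grey} fails, and let $f\in C_b^+$. There are numbers $\varepsilon_c$, tending to $0$ as $c\to\infty$, such that for all $\theta$ and $a$,
\[
\mathcal{D}(f,\Phi_{c,\theta,a+ct})\leq\varepsilon_c\,\Phi_{c,\theta,a}+\e^{-c}.
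\]
\end{lemma}

\begin{proof}
Fix $x$ and put $z=\theta\cdot x-a$. If $z\leq-1$, the claim follows from \eqref{defect}, \eqref{exact} and \eqref{steep}. So suppose that $z>-1$.

Let $A=\sup_{s\leq t}\|V_sf\|_\infty$. Since $\beta=0$,
\[
j(\lambda):=\frac{\psi(A+\lambda)-\psi(A)-\psi(\lambda)}{\lambda}=\int(1-\e^{-Ar})\,\frac{1-\e^{-\lambda r}}{\lambda}\,\Pi(\dd r).
\]
This function is bounded by $\int r(1-\e^{-Ar})\Pi(\dd r)<\infty$, and it decreases to $0$ as $\lambda\to\infty$.

Let $U$ be as in the proof of Proposition \ref{transport}, and put $y_s=V_s(f+U_0\wedge L)-V_sf$. Then $0\leq y_s\leq U_s$ by subadditivity. By \eqref{mild}, formula \eqref{FK} applies to $y$, with initial value $U_0\wedge L$ and
\[
k_s=\frac{\psi(V_sf+y_s)-\psi(V_sf)}{y_s}\leq\frac{\psi(A+U_s)-\psi(A)}{U_s}=g(U_s)+j(U_s).
\]
Here the first quotient is read as a derivative where $y_s=0$, and the inequality holds by convexity. Letting $L\to\infty$ and using Lemma \ref{spine}, we get
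\[
V_t(f+U_0)(x)-V_tf(x)\geq\Phi_c(z)\,E\Big[\exp\Big(-\int_0^tj(\Phi_c(\widehat Z_s))\dd s\Big)\Big]\geq(1-\varepsilon_c)\Phi_c(z),
\]
where
\[
\varepsilon_c=E\int_0^tj\big(\Phi_c(W_s-1+cs/2)\big)\dd s .
\]
By \eqref{steep} and bounded convergence, $\varepsilon_c\to0$. Since $V_tU_0(x)=\Phi_c(z)$, the claim follows.
\end{proof}

We now prove the three parts of the theorem in turn.

\medskip
\noindent{\bf (i)} By \eqref{exact}, $\mathbb{E}_\mu[\e^{-S_n(r,a)}]=\e^{-I_n}$, where
\[
I_n=\int\Phi_n(\theta\cdot x+n(t-r)-a)\,\mu(\dd x).
\]
Suppose that $r>t$, or that $r=t$ and $a>h_\mu(\theta)$. Then there is $\rho>0$ such that, for large $n$, the argument of $\Phi_n$ is at most $-\rho$ on $\supp\mu$. So $I_n\leq|\mu|\e^{-n\rho}$ for large $n$. Hence $\sum_n(1-\e^{-S_n(r,a)})$ has finite mean, and $S_n(r,a)\to0$ almost surely.

Suppose instead that $r<t$, or that $r=t$ and $a<h_\mu(\theta)$. Then, for large $n$, the argument is at least some $\rho>0$ on a fixed set of positive $\mu$-measure. So $I_n$ grows at least exponentially. Hence $\sum_n\e^{-S_n(r,a)}$ has finite mean, and $S_n(r,a)\to\infty$ almost surely.

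This gives the two formulae. The last assertion follows because $h_\mu$ determines $\hull(\mu)$.

\medskip
\noindent{\bf (ii)} Put $m=\mu+\nu$ and $h=h_m(\theta)$, and let $p$ be the limit \eqref{ratio}. We construct functions $F_n$ such that $V_tF_n(x)=\chi_n(\theta\cdot x)$, where $\chi_n$ is continuous and non-decreasing, and such that
\begin{equation}\label{three}
m(V_tF_n)=1,\qquad\chi_n(z)\to0\ \ (z<h),\qquad m(\mathcal{D}(f,F_n))\to0\ \ (f\in C_b^+).
\end{equation}

Suppose first that $h<\infty$. The function $a\mapsto m(\Phi_{n,\theta,a})$ decreases continuously from $\infty$ to $0$. Choose $a_n$ at which it equals $1$, and put $F_n=\Phi_{n,\theta,a_n+nt}$, so that $\chi_n(z)=\Phi_n(z-a_n)$. For each $a<h$ we have $m(\Phi_{n,\theta,a})\to\infty$, and so $\liminf_na_n\geq h$. With \eqref{steep}, this gives the second property in \eqref{three}. Lemma \ref{mixing} gives the third.

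Suppose next that $h=\infty$. Choose $c_n\geq n\vee c_0$ so large that $m(\Phi_{c_n,\theta,n})\in(1,\infty]$. The function
\[
L\mapsto m\big(V_t(\Phi_{c_n,\theta,n+c_nt}\wedge L)\big)
\]
is Lipschitz, by subadditivity and the bound $V_tf\leq\e^{\alpha t}P_tf$. It increases from $0$ to $m(\Phi_{c_n,\theta,n})$. Choose $L_n$ at which it equals $1$, and put $F_n=\Phi_{c_n,\theta,n+c_nt}\wedge L_n$. By translation invariance and monotonicity, $V_tF_n$ has the required form. Also $V_tF_n\leq\Phi_{c_n,\theta,n}\to0$ pointwise. The third property in \eqref{three} follows from \eqref{defect} and bounded convergence.

In both cases, given $\varepsilon>0$, choose $a<h$ such that
\[
\big|\mu\{\theta\cdot x>z\}-p\,m\{\theta\cdot x>z\}\big|\leq\varepsilon\,m\{\theta\cdot x>z\}\qquad\text{for all }z\geq a .
\]
Write
\[
\chi_n(\theta\cdot x)=\chi_n(\theta\cdot x)\wedge\chi_n(a)+\int_a^\infty\mathbf{1}_{\{\theta\cdot x>z\}}\,\dd\chi_n(z),
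\]
and integrate against $\mu-pm$. This gives $|\mu(V_tF_n)-p|\leq2|m|\chi_n(a)+\varepsilon$. Hence $\mu(V_tF_n)\to p$ and $\nu(V_tF_n)\to1-p$, and Lemma \ref{criterion} applies. When $\nu=\lambda\mu$ we have $p=1/(1+\lambda)$, which gives the last assertion.

\medskip
\noindent{\bf (iii)} The hulls agree by (i). Fix $\theta$, and put $h=h_\mu(\theta)$ and $H=\{x:\theta\cdot x=h\}$. For $\xi\perp\theta$, set
\[
c_n=|n\theta+\xi|,\qquad\theta_n=(n\theta+\xi)/c_n,\qquad a_n=nh/c_n .
\]
Then $c_n(\theta_n\cdot x-a_n)=n(\theta\cdot x-h)+\xi\cdot x$. By \eqref{steep} and monotonicity, $\Phi_{c_n,\theta_n,a_n}(x)$ converges to $\e^{2\xi\cdot x}\mathbf{1}_H(x)$, boundedly on the hull. Apply Lemmas \ref{criterion} and \ref{mixing} with $F_n=\Phi_{c_n,\theta_n,a_n+c_nt}$. Since the two laws are not singular,
\[
\int_H\e^{2\xi\cdot x}\mu(\dd x)=\int_H\e^{2\xi\cdot x}\nu(\dd x)\qquad\text{for all }\xi\perp\theta .
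\]
So $\mu=\nu$ on $H$. This also settles the case of a polytope, whose boundary is covered by finitely many supporting hyperplanes.

Now suppose that the hull is a ball. To lighten the notation, take it to be the unit ball, with boundary $S$, and put $m=\mu+\nu$. For $\theta\in S$ and $a<1$, let $O_a$ be the open ball with centre $\theta$ and radius $\sqrt{2(1-a)}$. Then
\[
S\cap O_a\subset\{x:|x|\leq1,\ \theta\cdot x>a\}\subset O_a .
\]
Besicovitch's theorem \cite[Chapter 2]{Mattila} says that the $m$-averages of an integrable function over shrinking centred balls converge to that function $m$-almost everywhere. So for $m$-almost every $\theta\in S$, as $a\uparrow1$,
\[
\frac{m(O_a\setminus S)}{m(O_a)}\to0\qquad\text{and}\qquad\frac{\mu(O_a)}{m(O_a)}\to\frac{\dd\mu}{\dd m}(\theta).
\]
For such $\theta$, the limit \eqref{ratio} exists and equals $(\dd\mu/\dd m)(\theta)$. By (ii) it must be $1/2$. Hence $\mu=\nu$ on $S$. \hfill$\square$

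\begin{proof}[Proof of Corollary \ref{feller}]
Suppose that \eqref{grey} holds. Add independent processes issued from $(\mu-\nu)^+$ and from $(\mu-\nu)^-$ to a common process issued from $\mu\wedge\nu$. This familiar coupling (cf.\ \cite{Liergodic}) gives $\dTV(Q_t(\mu),Q_t(\nu))\leq\bar u_t|\mu-\nu|$.

Suppose that \eqref{grey} fails. Put $\nu_n=(1+1/n)\mu$ if $\mu\neq0$, and $\nu_n=\delta_0/n$ if $\mu=0$. By Theorem \ref{memory}(ii), there is a Borel set that has full measure for $Q_t(\mu)$ and is null for every $Q_t(\nu_n)$. Take $F$ to be its indicator.
\end{proof}

\section{Inside the hull: Proof of Theorem \ref{inside}}\label{proof3}

Put $\pi_1=\int r\,\Pi(\dd r)$ and $b=\pi_1-\alpha$, so that $\psi(\lambda)=b\lambda-\int(1-\e^{-\lambda r})\Pi(\dd r)$. Equation \eqref{mild} becomes
\[
V_tf=\e^{-bt}P_tf+\int_0^t\e^{-bu}P_u\Big[\int(1-\e^{-rV_{t-u}f})\,\Pi(\dd r)\Big]\dd u .
\]
By Campbell's formula, $Q_t(\mu)$ is therefore the law of
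\begin{equation}\label{first}
\e^{-bt}\mu P_t+\sum_iX^i_{t-u_i}.
\end{equation}
Here $(u_i,x_i,r_i)$ are the atoms of a Poisson measure on $(0,t)\times\R^d\times(0,\infty)$ with intensity
\[
\Gamma=\e^{-bu}\mu P_u(x)\,\dd u\,\dd x\,\Pi(\dd r).
\]
Given these atoms, the $X^i$ are independent superprocesses issued from $r_i\delta_{x_i}$.

\medskip
\noindent{\bf (i)} Apply \eqref{first} to each $X^i$, and iterate. The expected number of atoms in the $n$th generation is at most $|\Pi|\,|\mu|\,\e^{|b|t}\pi_1^{n-1}t^n/n!$, so the procedure terminates almost surely. Thus $Q_t(\mu)$ is carried by the set $A_\mu$ of measures of the form
\[
\e^{-bt}\mu P_t+\sum_{i=1}^kc_i\,\delta_{x_i}P_{t-u_i},\qquad k\geq0,\quad c_i>0,\quad x_i\in\R^d,\quad0<u_i<t .
\]
This set is $\sigma$-compact, and hence Borel.

Suppose that $A_\mu$ meets $A_\nu$. Take Fourier transforms and multiply by $\e^{bt+t|\xi|^2/2}$. We find that
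\[
\hat\mu(\xi)-\hat\nu(\xi)=\sum_u\e^{u|\xi|^2/2}\,T_u(\xi),
\]
where the sum is over finitely many distinct $u>0$ and each $T_u$ is a trigonometric polynomial. The left-hand side is bounded, and a non-zero trigonometric polynomial does not tend to $0$ at infinity. So the $T_u$ vanish one after another, starting from the largest $u$, and $\mu=\nu$.

\medskip
\noindent{\bf (ii)} The idea is to imitate a small amount of added mass by a cloud of extra atoms in \eqref{first}. This changes the law only slightly. After a short period of diffusion the two effects nearly agree, and we repeat the operation on what is left. The scheme is related to asymptotic and generalised couplings \cite{Hairer,KS}, and to the alternation of control and dissipation in \cite{LR}.

We may assume that $\nu\neq0$. Choose $\rho_0>0$ so that the closed $\rho_0$-neighbourhood $K$ of $\supp\nu$ lies in the interior of $\hull(\mu)$. Let $D(x)$ be the distance from $x$ to $K$, and put $\br{x}=1+|x|$. For $s\in[t/2,t]$ and signed measures $\eta$, define
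\[
w_s(x)=\br{x}^{d+1+2\kappa}\,\e^{D(x)^2/2s},\qquad\|\eta\|_s=\int w_s\,\dd(\eta^++\eta^-) .
\]
Below, $C$ denotes constants that depend only on $d,t,\psi,\kappa,\mu$ and $K$.

\begin{lemma}\label{weights}
Let $t/2\leq u<v\leq t$ and $x\in\R^d$. Then
\begin{equation}\label{supply}
\mu P_u(x)\geq C^{-1}\e^{-D(x)^2/2u}.
\end{equation}
Moreover, there is a point $x^*=x^*(u,v,x)$ such that, for $j\in\{0,d+1\}$ and all $z\in\R^d$,
\begin{equation}\label{kernel}
p_{v-u}(z-x)\,w_v(z)\br{z}^j\leq C\,w_u(x)\br{x}^j\,p_{4(v-u)}(z-x^*).
\end{equation}
\end{lemma}

\begin{proof}
For $y\in K$ and a unit vector $\theta$, consider
\[
\mu\{y':|y'-y|<R,\ \theta\cdot(y'-y)>0\}.
\]
This is positive for large $R$, because $y$ is interior to $\hull(\mu)$. It increases with $R$ and is lower semicontinuous in $(y,\theta)$. By compactness, for some $R$ it is bounded below by a positive constant, uniformly in $(y,\theta)$.

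Now let $y$ be a point of $K$ nearest to $x$. If $|y'-y|<R$ and $(x-y)\cdot(y'-y)\geq0$, then $|x-y'|^2\leq D(x)^2+R^2$. This proves \eqref{supply}.

Put $\tau=v-u$ and $x^*=y+(v/u)(x-y)$. Completing the square gives
\[
\frac{|z-x|^2}{\tau}-\frac{|z-y|^2}{v}=\frac{u}{v\tau}|z-x^*|^2-\frac{|x-y|^2}{u}.
\]
Since $D(z)\leq|z-y|$ and $u/v\geq1/2$, it follows that
\[
p_\tau(z-x)\,\e^{D(z)^2/2v}\leq(2\pi\tau)^{-d/2}\,\e^{-|z-x^*|^2/4\tau}\,\e^{D(x)^2/2u}.
\]
Finally, $\br{z}\leq C\br{x}\br{z-x^*}$, and a fixed power of $\br{z-x^*}$ is at most $C\e^{|z-x^*|^2/8\tau}$. This proves \eqref{kernel}.
\end{proof}

For $L>0$, let $\mathcal{F}_L$ be the class of Borel functions $F:\M\to[0,1]$ such that $|F(\eta+\zeta)-F(\eta)|\leq L|\zeta|$ for all $\eta,\zeta\in\M$. Put
\[
d_L(P,P')=\sup_{F\in\mathcal{F}_L}|P(F)-P'(F)|.
\]
The class $\mathcal{F}_L$ is stable under translations, so convolving both laws with a third does not increase $d_L$. The union of these classes contains every $[0,1]$-valued function that is Lipschitz for the bounded-Lipschitz metric on $\M$. Hence $d_L\uparrow\dTV$ as $L\to\infty$.

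Write $Q=Q_t(\mu)$. For $s\in[t/2,t)$, define
\[
\omega_L(s,\varepsilon)=\sup\big\{d_L(Q*Q_{t-s}(\eta),\,Q):\eta\in\M,\ \|\eta\|_s\leq\varepsilon\big\}.
\]
Since $w_s\geq1$, the formula for the mean gives
\begin{equation}\label{crude}
\omega_L(s,\varepsilon)\leq CL\varepsilon .
\end{equation}
The next lemma describes one round of imitation.

\begin{lemma}\label{step}
Let $s\geq t/2$ and $\delta>0$ satisfy $s+3\delta<t$, and let $0<\sigma\leq r_0$. Let $\eta\in\M$ satisfy $\|\eta\|_s\leq\varepsilon<\infty$. Then there is a law $Q'\ll Q$ such that
\begin{equation}\label{cost}
\dTV(Q',Q)\leq C\varepsilon\,\sigma^{-1/2}(\log(1/\sigma))^{\kappa/2}\,\delta^{-1/2-d/4}
\end{equation}
and, for all $L,\varepsilon'>0$,
\begin{equation}\label{gain}
d_L(Q*Q_{t-s}(\eta),Q')\leq2\omega_L(s+3\delta,\varepsilon')+\frac{C}{\varepsilon'}\Big(\delta\varepsilon+\sqrt{\sigma\varepsilon}\;\delta^{-d/4}\Big).
\end{equation}
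\end{lemma}

\begin{proof}
Put $v=s+3\delta$ and $\varphi_u=\e^{-b(u-s)}\eta P_{u-s}$. By \eqref{kernel},
\begin{equation}\label{phi}
\int\varphi_uw_u\,\dd x\leq C\varepsilon,\qquad\sup_x\varphi_u(x)w_u(x)\leq C\varepsilon\delta^{-d/2},\qquad s+\delta\leq u\leq v .
\end{equation}
The extra atoms at $(u,x)$ will have size of order
\[
\rho=\rho(u,x)=\frac{\sigma}{\br{x}^{d+1}w_u(x)}\leq r_0 .
\]
Let $I(\rho)=\int_{[\rho,2\rho]}r\,\Pi(\dd r)$, and define the intensity
\[
\Gamma'=\mathbf{1}_{\{s+\delta<u<s+2\delta\}}\,\mathbf{1}_{\{\rho\leq r\leq2\rho\}}\,\frac{\varphi_u(x)}{\delta\,I(\rho)}\,\dd u\,\dd x\,\Pi(\dd r).
\]
Let $Q'$ be the law of \eqref{first} when $\Gamma$ is replaced by $\Gamma+\Gamma'$.

\smallskip
{\it The change of law.} We have $I(\rho)\geq\rho\,\Pi([\rho,2\rho])$ and $\log(1/\rho)\leq C\br{x}^2\log(1/\sigma)$. So \eqref{active} gives
\[
\frac{\Pi([\rho,2\rho])}{I(\rho)^2}\leq\frac{(\log(1/\rho))^\kappa}{\rho}\leq C\,\frac{(\log(1/\sigma))^\kappa}{\sigma}\,\br{x}^{d+1+2\kappa}w_u(x).
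\]
By \eqref{supply}, $\br{x}^{d+1+2\kappa}/\mu P_u(x)\leq Cw_u(x)$. Together with \eqref{phi}, this yields
\begin{align*}
\chi:=\int\Big(\frac{\dd\Gamma'}{\dd\Gamma}\Big)^2\dd\Gamma
&\leq C\,\frac{(\log(1/\sigma))^\kappa}{\sigma\delta^2}\int_{s+\delta}^{s+2\delta}\!\!\int(\varphi_uw_u)^2\,\dd x\,\dd u\\
&\leq C\varepsilon^2\sigma^{-1}(\log(1/\sigma))^\kappa\,\delta^{-1-d/2}.
\end{align*}
We now use the classical comparison of Poisson measures \cite{Skorokhod}. Along an exhaustion by sets of finite $\Gamma$-measure, the likelihood ratios of the Poisson laws with intensities $\Gamma+\Gamma'$ and $\Gamma$ form a martingale whose second moments are at most $\e^\chi$. So the first law is absolutely continuous with respect to the second. Their total variation distance is at most $1\wedge\frac12\sqrt{\e^\chi-1}\leq\sqrt\chi$. The laws $Q'$ and $Q$ are their images under one Markov kernel. This proves $Q'\ll Q$ and \eqref{cost}.

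\smallskip
{\it The quality of the imitation.} Let $Y$ have law $Q_{3\delta}(\eta)$. Independently, let $(u_i,x_i,r_i)$ be the atoms of a Poisson measure with intensity $\Gamma'$, with superprocesses $X^i$ attached as in \eqref{first}. Put
\[
Y'=\sum_iX^i_{v-u_i},\qquad J(z)=\sum_ir_i\,\e^{-b(v-u_i)}p_{v-u_i}(z-x_i).
\]
By the Markov and branching properties,
\begin{equation}\label{mixtures}
Q*Q_{t-s}(\eta)=E[Q*Q_{t-v}(Y)],\qquad Q'=E[Q*Q_{t-v}(Y')].
\end{equation}
By \eqref{first}, $Y\geq\varphi_v$ and $Y'\geq J$ as measures. The definition of $\Gamma'$ gives $E[J]=\varphi_v$. The formula for the mean shows that $E[Y]$ and $E[Y']$ are both at most $\e^{3\pi_1\delta}\varphi_v$. Hence, by \eqref{phi},
\[
E\|Y-\varphi_v\|_v+E\|Y'-J\|_v\leq C\delta\varepsilon .
\]
Next, since each atom has size at most $2\rho$,
\[
\operatorname{Var}J(z)\leq\frac C\delta\int_{s+\delta}^{s+2\delta}\!\!\int\varphi_u(x)\,\rho(u,x)\,p_{v-u}(z-x)^2\,\dd x\,\dd u .
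\]
Apply \eqref{kernel} once with $j=0$ and once with $j=d+1$. As $v-u\geq\delta$, we get
\[
\int\br{z}^{d+1}w_v(z)^2p_{v-u}(z-x)^2\dd z\leq C\delta^{-d/2}\br{x}^{d+1}w_u(x)^2=C\delta^{-d/2}\,\frac{\sigma\,w_u(x)}{\rho(u,x)} .
\]
The function $\br{z}^{-d-1}$ is integrable, so the Cauchy--Schwarz inequality and \eqref{phi} give
\[
E\|J-\varphi_v\|_v\leq C\Big(\int\br{z}^{d+1}w_v(z)^2\operatorname{Var}J(z)\,\dd z\Big)^{1/2}\leq C\sqrt{\sigma\varepsilon}\;\delta^{-d/4}.
\]
Altogether, $E\|Y-Y'\|_v\leq C(\delta\varepsilon+\sqrt{\sigma\varepsilon}\,\delta^{-d/4})$.

Put $\zeta=Y\wedge Y'$. On the event $\{\|Y-Y'\|_v\leq\varepsilon'\}$, both $Y-\zeta$ and $Y'-\zeta$ have $\|\cdot\|_v$-norm at most $\varepsilon'$. By the branching property, each of $Q*Q_{t-v}(Y)$ and $Q*Q_{t-v}(Y')$ is then within $d_L$-distance $\omega_L(v,\varepsilon')$ of $Q*Q_{t-v}(\zeta)$. Off this event we use $d_L\leq1$. Now \eqref{mixtures} and Markov's inequality give \eqref{gain}.
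\end{proof}

We iterate the lemma. Put $\gamma=1/(8(d+2))$ and, for small $\varepsilon$, choose
\[
\sigma=\varepsilon^{3/2},\qquad\delta=\varepsilon^{2\gamma},\qquad\varepsilon'=\varepsilon^{1+\gamma}.
\]
The right-hand side of \eqref{cost} is then at most $C\varepsilon^{3/16}(\log(1/\varepsilon))^{\kappa/2}$. The last term of \eqref{gain} is $C(\varepsilon^\gamma+\varepsilon^{3/16})$. Since $\gamma<3/16$,
\[
\omega_L(s,\varepsilon)\leq C\varepsilon^\gamma+2\,\omega_L(s+3\varepsilon^{2\gamma},\varepsilon^{1+\gamma}),\qquad\text{provided }s+3\varepsilon^{2\gamma}<t .
\]
Let $\varepsilon_k=\varepsilon^{(1+\gamma)^k}$, and take $\varepsilon$ so small that $3\sum_{k\geq0}\varepsilon_k^{2\gamma}<t/4$. For $s\in[t/2,3t/4]$, the inequality can then be iterated indefinitely. By \eqref{crude}, the remainder after $n$ steps is at most $2^nCL\varepsilon_n$, which tends to $0$. Therefore
\begin{equation}\label{modulus}
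\omega_L(s,\varepsilon)\leq\Omega(\varepsilon):=C\sum_{k\geq0}2^k\varepsilon_k^\gamma,\qquad t/2\leq s\leq3t/4 .
\end{equation}
This bound does not depend on $L$, and $\Omega(\varepsilon)\to0$ as $\varepsilon\to0$.

Now let $\eta\in\M$ be any measure with $\|\eta\|_{t/2}<\infty$, and fix a small $\varepsilon'>0$. Apply Lemma \ref{step} with $s=t/2$. Choose first $\delta\leq t/12$, and then $\sigma$, so small that the last term of \eqref{gain} is at most $\varepsilon'$. Using \eqref{modulus} and letting $L\to\infty$, we find a law $Q'\ll Q$ with
\[
\dTV(Q*Q_{t/2}(\eta),Q')\leq2\Omega(\varepsilon')+\varepsilon' .
\]
As $\varepsilon'$ is arbitrary, every $Q$-null set is null for $Q*Q_{t/2}(\eta)$.

It remains to apply this with $\eta=X_{t/2}$ under $\mathbb{P}_\nu$. For $y\in\supp\nu$ we have $D(x)\leq(|x-y|-\rho_0)^+$. So $p_{t/2}(x-y)\,w_{t/2}(x)$ decays exponentially in $x$, uniformly in such $y$, and
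\[
\mathbb{E}_\nu\|X_{t/2}\|_{t/2}=\e^{\alpha t/2}\iint p_{t/2}(x-y)\,w_{t/2}(x)\,\dd x\,\nu(\dd y)<\infty .
\]
Thus $\|X_{t/2}\|_{t/2}$ is almost surely finite, and
\[
Q_t(\mu+\nu)=\mathbb{E}_\nu\big[Q*Q_{t/2}(X_{t/2})\big]\ll Q=Q_t(\mu).
\]
This completes the proof of Theorem \ref{inside}. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{DLG} T. Duquesne and J.-F. Le Gall. Random trees, L\'evy processes and spatial branching processes. {\it Ast\'erisque} 281, 2002.

\bibitem{EngP} J. Engl\"ander and R. G. Pinsky. On the construction and support properties of measure-valued diffusions on $D\subseteq\R^d$ with spatially dependent branching. {\it Ann. Probab.} 27, 1999.

\bibitem{EP} S. N. Evans and E. Perkins. Absolute continuity results for superprocesses with some applications. {\it Trans. Amer. Math. Soc.} 325, 1991.

\bibitem{FFK} D. Fekete, J. Fontbona and A. E. Kyprianou. Skeletal stochastic differential equations for continuous-state branching processes. {\it J. Appl. Probab.} 56, 2019.

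\bibitem{Grey} D. R. Grey. Asymptotic behaviour of continuous time, continuous state-space branching processes. {\it J. Appl. Probab.} 11, 1974.

\bibitem{Hairer} M. Hairer. Exponential mixing properties of stochastic PDEs through asymptotic coupling. {\it Probab. Theory Related Fields} 124, 2002.

\bibitem{Hughes} T. Hughes. The density of the $(\alpha,\beta)$-superprocess and singular solutions to a fractional non-linear PDE. arXiv:2002.09742.

\bibitem{KS} A. Kulik and M. Scheutzow. Generalized couplings and convergence of transition probabilities. {\it Probab. Theory Related Fields} 171, 2018.

\bibitem{KLMR} A. E. Kyprianou, R.-L. Liu, A. Murillo-Salas and Y.-X. Ren. Supercritical super-Brownian motion with a general branching mechanism and travelling waves. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} 48, 2012.

\bibitem{KPR} A. E. Kyprianou, J.-L. P\'erez and Y.-X. Ren. The backbone decomposition for spatially dependent supercritical superprocesses. arXiv:1304.2019.

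\bibitem{LR} G. Lebeau and L. Robbiano. Contr\^ole exact de l'\'equation de la chaleur. {\it Comm. Partial Differential Equations} 20, 1995.

\bibitem{Libook} Z. Li. {\it Measure-Valued Branching Markov Processes.} Springer, 2011.

\bibitem{Liergodic} Z. Li. Ergodicities and exponential ergodicities of Dawson--Watanabe type processes. arXiv:2002.09111.

\bibitem{LZ} Z. Li and X. Zhou. Distribution and propagation properties of superprocesses with general branching mechanisms. {\it Commun. Stoch. Anal.} 2, 2008.

\bibitem{Mattila} P. Mattila. {\it Geometry of Sets and Measures in Euclidean Spaces.} Cambridge University Press, 1995.

\bibitem{Neveu} J. Neveu. Multiplicative martingales for spatial branching processes. In {\it Seminar on Stochastic Processes, 1987}. Birkh\"auser, 1988.

\bibitem{NV} T. Nguyen Phuoc and L. V\'eron. Local and global properties of solutions of heat equation with superlinear absorption. {\it Adv. Differential Equations} 16, 2011.

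\bibitem{Perkins} E. Perkins. Dawson--Watanabe superprocesses and measure-valued diffusions. In {\it Lectures on Probability Theory and Statistics (Saint-Flour, 1999)}, Lecture Notes in Math. 1781. Springer, 2002.

\bibitem{Skorokhod} A. V. Skorokhod. On the differentiability of measures which correspond to stochastic processes. I. Processes with independent increments. {\it Theory Probab. Appl.} 2, 1957.

\end{thebibliography}

\end{document}
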